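\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sR}{\mathcal R}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Maximal extensions of threefolds with $3$-linear resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every codimension $e\ge 2$, the arithmetically Cohen--Macaulay varieties with $3$-linear resolution which have dimension $n\ge e+2$, are not cones, and are nonsingular in codimension three. They are determinantal, or come from a single sixfold attached to the quintic del Pezzo surface, or are scrolls of dimension $e+2$ over a rational surface with $K^2=4$. We construct the last type for all $e\ge4$. In particular $n\le 2e+5$, with equality only for the secant variety of $\PP^2\times\PP^{e+1}$.
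\end{abstract}

\maketitle

\section{Introduction}

Ahn, Han and Kwak \cite[Question 4.7]{AHK} ask for a geometric classification of arithmetically Cohen--Macaulay (ACM) varieties with $d$-linear resolution for $d\ge3$. For $d=2$ the answer is the theorem of del Pezzo and Bertini \cite{EH}. This paper concerns the next case. We call an integral ACM variety $X\subset\PP^{n+e}$ of dimension $n$ and codimension $e\ge2$ \emph{$3$-linear} if its Betti table is
$$
\begin{matrix}
 & 0 & 1 & \cdots & e\\ \hline
0: & 1 & . & \cdots & .\\
1: & . & . & \cdots & .\\
2: & . & \beta_1 & \cdots & \beta_e
\end{matrix}
\qquad\qquad \beta_i=\binom{i+1}{2}\binom{e+2}{i+2}.
$$
The basic example is $\Sec(\PP^2\times\PP^{e+1})\subset\PP^{3e+5}$, of dimension $2e+5$. We call $X$ \emph{determinantal} if, as in this example, its ideal is generated by the maximal minors of a $3\times(e+2)$ matrix of linear forms. For $e=2$ this is always so, by the Hilbert--Burch theorem. For $e=3$, Schreyer and Truong \cite{ST} computed the maximal extensions of general $3$-linear surfaces, and found non-determinantal varieties of dimension up to six.

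We show that the Hilbert--Burch phenomenon returns in every codimension once the dimension is large, and we determine exactly where this happens. Our main result, Theorem \ref{main}, is as follows. \medskip

{\it Let $X\subset\PP^{n+e}$ be a $3$-linear variety of dimension $n\ge e+2$ which is not a cone and is nonsingular in codimension three. Then either $X$ is determinantal and $n\le 2e+5$; or $e=3$ and $X$ is one particular sixfold $X_5\subset\PP^9$ or a hyperplane section of it; or $e\ge4$, $n=e+2$, and $X$ is a scroll over a rational surface with $K^2=4$.} \medskip

Here ``nonsingular in codimension three'' means that the singular locus has codimension at least four in $X$. Equivalently, $X$ is an extension of a smooth threefold. Apart from $X_5$, every such variety with $n\ge e+3$ is therefore determinantal. Theorem \ref{existence} shows that this threshold cannot be lowered. \medskip

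{\it For every $e\ge4$ there is a $3$-linear variety of dimension $e+2$ and codimension $e$ which is nonsingular in codimension three and is neither a cone nor determinantal.} \medskip

The last matrix in the resolution of $X$ leads to a surface $S$ and a vector bundle $\sQ$ of rank $e+2$ on $S$, such that the points of $X$ are sections of $\sQ$ which have a zero. Since $X$ is normal, all zero loci of sections of $\sQ$ are connected. When $\sQ$ has many sections this is so restrictive that it determines the numerical type of $S$.

Smooth $3$-linear surfaces in $\PP^5$ were classified by Truong \cite{Truong}. The work closest to ours is \cite{ST}, which treats $e=3$ with the help of computer algebra. It contains a sixfold with the same type of surface sections as $X_5$. Choe and Kwak \cite{CK} give determinantal presentations for higher secant varieties of minimal degree. Smooth scrolls over surfaces with $n=e+1$ are studied in \cite{IT,FujitaScrolls}. We use three known ideas: linear syzygies force linear fibres \cite{HKS}, the vanishing of $H^1(T(-1))$ prevents extensions \cite{Lvovsky}, and resolutions can be pushed forward from Koszul complexes \cite{Weyman}.

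Section \ref{matrix} collects properties of the last matrix. Section \ref{scrolls} reduces the classification in dimension $n\ge4$ to vector bundles on surfaces. Section \ref{zeros} studies zero loci, and Section \ref{classification} proves the main theorem. The examples are constructed in Section \ref{special}.

We work over $\CC$. We write $\PP(U)$ for the space of lines in $U$, and we put
$$r=e+2,\qquad g=\binom{e+1}{2}.$$
A sheaf is \emph{acyclic} if all its cohomology groups vanish, including $H^0$. A \emph{conic} on a surface is a smooth rational curve $F$ with $F^2=0$.

\section{The last syzygy matrix}\label{matrix}

Let $X\subset\PP(U)$ be $3$-linear of dimension $n\ge1$, and let $T=\Sym U^*$. Write the minimal resolution of the coordinate ring $R$ as
$$T\xleftarrow{\ d_1\ }F_1\otimes T(-3)\xleftarrow{\ d_2\ }\cdots\xleftarrow{\ d_e\ }F_e\otimes T(-e-2)\leftarrow0 .$$
Then $\dim F_e=g$. The matrix $d_e$ is linear, so each $x\in U$ gives a map $d_e(x)\colon F_e\to F_{e-1}$. The canonical module of $R$ is the cokernel of the transpose of $d_e$, and it is generated in degree $n-1$. Hence $X$ is the set of points where $d_e(x)$ is not injective, and
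\begin{equation}\label{adjoint}
H^0(\omega_X(n-2))=0,\qquad H^0(\omega_X(n-1))=F_e^* .
\end{equation}
The sections in $F_e^*$ generate $\omega_X(n-1)$. On the smooth locus they define the \emph{adjunction map} $\varphi\colon X_{\rm sm}\to\PP(F_e)$.

\begin{lem}\label{last}
\begin{enumerate}
\item The scheme-theoretic fibre of $\varphi$ over $b$ is $X_{\rm sm}\cap\Lambda_b$, where $\Lambda_b=\{x: d_e(x)b=0\}$ is a linear space contained in $X$.
\item $X$ is a cone with vertex $\xi$ if and only if $d_e(\xi)=0$.
\item Suppose that $X$ is not a cone, and that $Z=X\cap\PP(U')$ is smooth of positive dimension and of codimension $e$ in $\PP(U')$. Then $\dim U\le h^0(N_{Z/\PP(U')}(-1))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Over $X_{\rm sm}$, the graph of $\varphi$ is the projectivization of $\omega_X(n-1)$. By the presentation of this sheaf, the graph is cut out by the bilinear equations $d_e(x)b=0$.

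(2) If $d_e(\xi)=0$, then the degeneracy locus of $d_e$ is invariant under $x\mapsto x+t\xi$. Conversely, the resolution of a cone involves only linear forms vanishing at the vertex.

(3) Each $\xi\in U$ gives a section $f\mapsto\partial_\xi f|_Z$ of $N_{Z/\PP(U')}(-1)$. Suppose that this section is zero. Since $Z$ lies on no quadric, $\partial_\xi d_1$ vanishes on $U'$. Differentiating $d_1d_2=0$ gives $d_1|_{U'}\cdot d_2(\xi)=0$. The entries of $d_1|_{U'}$ are linearly independent, so $d_2(\xi)=0$. If $d_i(\xi)=0$, then differentiating $d_id_{i+1}=0$ gives $d_i\cdot d_{i+1}(\xi)=0$, and $d_{i+1}(\xi)=0$ by minimality. Thus $d_e(\xi)=0$, and $\xi=0$ by (2).
\end{proof}

Part (3) is the first order part of the method of \cite[Theorem 2.1]{ST}.

\section{Extensions of smooth threefolds}\label{scrolls}

Let $S$ be a smooth projective surface with $H^1(\sO_S)=H^2(\sO_S)=0$ and canonical class $K$. We call a vector bundle $\sQ$ of rank $r=e+2\ge4$ on $S$ \emph{admissible} if it is globally generated and both $\sQ^*$ and $\wedge^2\sQ^*$ are acyclic. We put
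$$A=\det\sQ,\qquad M=K+A .$$
Let $U\subset H^0(\sQ)$ be a subspace which generates $\sQ$, and let $\sK=\ker(U\otimes\sO_S\to\sQ)$. We have projections
$$S\xleftarrow{\ p\ }\PP(\sK)=\{(s,x):x(s)=0\}\xrightarrow{\ q\ }\PP(U).$$
The image of $q$ is the \emph{scroll} $X(\sQ,U)$. We write $X(\sQ)$ if $U=H^0(\sQ)$. The fibre of $q$ over $x$ is the zero scheme of $x$.

\begin{prop}\label{KW}
Let $\sQ$ be admissible and $X=X(\sQ,U)$.
\begin{enumerate}
\item $X$ is a normal $3$-linear variety of codimension $e$, and $q\colon\PP(\sK)\to X$ is birational.
\item The zero scheme of any $x\in X$ is connected. If it is finite, then it is a reduced point and $X$ is smooth at $x$.
\item Suppose that $M$ is very ample. Then $X$ is not a cone, and the closure of the image of $\varphi$ is $S$, embedded by $|M|$. If moreover $X$ is determinantal, then $S\cong\PP^2$.
\end{enumerate}
\end{prop}

\begin{proof}
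By \cite[Theorem 5.1.2]{Weyman} there is a minimal complex of free $T$-modules with terms
$$G_i=\bigoplus_jH^j(S,\wedge^{i+j}\sQ^*)\otimes T(-i-j),$$
whose homology in degree $-i$ is $\bigoplus_tH^i(S,\Sym^t\sK^*)$ for every integer $i$. Our hypotheses give $G_i=0$ for $i<0$, $G_0=T$, and $G_1=H^2(\wedge^3\sQ^*)\otimes T(-3)$. So $G_\bullet$ resolves $\bigoplus_tH^0(\Sym^t\sK^*)$, and this ring is the coordinate ring of $X$. In particular $q_*\sO=\sO_X$, and $X$ is normal.

By minimality, $G_i$ is generated in degrees at least $i+2$ for $i\ge1$. Hence $G_i=H^2(\wedge^{i+2}\sQ^*)\otimes T(-i-2)$, which is zero for $i>e$. On the other hand $\dim\PP(\sK)=\dim\PP(U)-e$, so $X$ has codimension at least $e$. Therefore $X$ is $3$-linear of codimension $e$, and $q$ is generically finite. Since $q_*\sO=\sO_X$, the map $q$ has connected fibres and is an isomorphism over the open set where its fibres are finite. This proves (1) and (2).

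The bundle $\sK$ has rank $n-1$, so $\omega_{\PP(\sK)}(n-1)=p^*M$. Also $h^0(M)=h^2(\wedge^r\sQ^*)=g$. By \eqref{adjoint}, $\varphi\circ q$ is the rational map given by $|p^*M|$.

Let $M$ be very ample. Then $\varphi$ dominates $S$, and $\Lambda_s=\PP(\sK_s)$ for general $s\in S$. A vertex of $X$ would lie on every $\Lambda_s$ by Lemma \ref{last}(2), so it would be the zero section. Thus $X$ is not a cone.

If $X$ is determinantal, then its resolution is the Eagon--Northcott complex and $F_e=\Sym^{e-1}\CC^3$. At a smooth point, $\ker d_e(x)$ is spanned by $v^{e-1}$, where $v$ is a relation among the three rows of the matrix at $x$. So $S$ is the Veronese surface $v_{e-1}(\PP^2)$.
\end{proof}

For the converse we need two results of adjunction theory. Let $Z$ be a smooth projective threefold with a very ample divisor $H$, such that $K_Z+2H$ is nef and big.
\begin{itemize}
\item[(A1)] There is a smooth threefold $Z'$ with an ample divisor $H'$, such that $\pi\colon Z\to Z'$ is the blow-up of finitely many distinct points and $H=\pi^*H'-\sum E_i$. Moreover $K_{Z'}+H'$ is nef, unless $(Z',H')$ is $(\PP^3,\sO(3))$, or a quadric with $\sO(2)$, or a $\PP^2$-bundle over a smooth curve with $H'$ inducing $\sO(2)$ on the fibres. See \cite[Section 7.3]{BS} and \cite[Section 11]{Fujita}.
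\item[(A2)] If $K_{Z'}+H'$ is nef, then $H^0(K_{Z'}+H')\ne0$. This is the smooth case of \cite[Theorem 1.5]{Hoering}.
\end{itemize}

\begin{prop}\label{threefold}
Let $Z\subset\PP(U')=\PP^{e+3}$ be a smooth $3$-linear threefold. Then either all fibres of $\varphi$ are reduced lines, or $h^0(N_Z(-1))\le e+4$.
\end{prop}

\begin{proof}
The morphism $\varphi$ is given by $|K_Z+2H|$. It is not constant because $g\ge3$. Its fibres are linear spaces by Lemma \ref{last}(1). If a fibre is a plane $P$, then $N_{P/Z}=\sO(-1)$ by adjunction. So the general fibre is not a plane.

Suppose that the general fibre is a line $\ell$, and that some fibre is a plane $P$. Then $\ell$ specializes to a line $\ell_0\subset P$. This is impossible, since $P\cdot\ell=0$ and $P\cdot\ell_0=-1$. So all fibres are lines.

It remains to treat the case where $K_Z+2H$ is big. We have $K_Z+H=\pi^*(K_{Z'}+H')+\sum E_i$, and this divisor has no sections by \eqref{adjoint}. By (A2), the pair $(Z',H')$ is one of the three exceptions in (A1). The sectional genus of $Z$ is $g=\binom{e+1}{2}$, and it equals that of $(Z',H')$. This excludes the quadric, where it is $5$.

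In the other two cases $H^1(T_{Z'}(-H'))=0$. For $\PP^3$ this follows from the Euler sequence. For the $\PP^2$-bundle it holds because $T_{\PP^2}(-2)$ and $\sO_{\PP^2}(-2)$ are acyclic. Now consider
$$0\to T_Z(-H)\to\pi^*\bigl(T_{Z'}(-H')\bigr)\bigl(\textstyle\sum E_i\bigr)\to\bigoplus T_{E_i}(-2)\to0 .$$
The last term is acyclic, and $R\pi_*\sO(\sum E_i)=\sO_{Z'}$. So $H^1(T_Z(-H))=0$. Since $H^1(\sO_Z(-1))=0$, the Euler and normal sequences show that $U'\to H^0(N_Z(-1))$ is surjective.
\end{proof}

\begin{thm}\label{structure}
Let $X\subset\PP(U)$ be a $3$-linear variety of dimension $n\ge4$ which is not a cone. Suppose that $Z=X\cap\PP(U')$ is a smooth threefold, where $\dim U'=e+4$. Then $X=X(\sQ,U)$ for an admissible bundle $\sQ$ on a surface $S$, and the pair $(S,\sQ)$ depends only on $Z$. Moreover:
\begin{itemize}
\item[(a)] $A$ is ample, $M$ is very ample, and $h^0(M)=g$;
\item[(b)] $A\cdot F\ge e+1$ for every conic $F\subset S$.
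\end{itemize}
\end{thm}

\begin{proof}
The resolution of $X$ restricts to that of $Z$. We have $Z\subset X_{\rm sm}$ and $\varphi_Z=\varphi_X|_Z$. By Lemma \ref{last}(3) and Proposition \ref{threefold}, all fibres of $\varphi_Z$ are lines. Let $S\subset\PP(F_e)$ be the image surface, with its reduced structure. The matrix $d_e$ defines a map
$$\beta\colon U\otimes\sO_S\to F_{e-1}\otimes\sO_S(1),$$
whose restriction to $U'\otimes\sO_S$ has constant rank $e+2$. Let $\sQ$ be the image of this restriction and $\sE^*$ its kernel. The morphism $\PP(\sE^*)\to Z$ is bijective and $Z$ is smooth, so it is an isomorphism. Hence $S$ is smooth, and $\sE=\varphi_*\sO_Z(1)$ is ample. So $A=\det\sE$ is ample. From $K_Z+2H=\varphi^*(K+A)$ we get $M=\sO_S(1)$. This proves (a).

The resolution of $Z$ shows that $H^i(S,\Sym^t\sE)=H^i(\sO_Z(t))=0$ for $i>0$ and $t\ge0$. It also shows that $H^0(\Sym^t\sE)=\Sym^tU'^*$ for $t\le2$. So $H^1(\sO_S)=H^2(\sO_S)=0$. The exact sequences
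$$0\to\sQ^*\to U'^*\otimes\sO_S\to\sE\to0,$$
$$0\to\wedge^2\sQ^*\to\sQ^*\otimes U'^*\to\Sym^2U'^*\otimes\sO_S\to\Sym^2\sE\to0$$
now show that $\sQ$ is admissible.

The same reasoning applies to a general threefold section of $X$, which is also smooth. If $d\varphi_X$ had rank at least three at a general point, then so would its restriction to a general threefold section. Hence the image of $\varphi_X$ has dimension two, and its closure is $S$. For general $s\in S$ the space $\Lambda_s$ has dimension $n-2$, so $\beta$ has generic rank $e+2$. Thus $\beta$ has rank $e+2$ everywhere, and its image is $\sQ$. The resulting map $U\to H^0(\sQ)$ is injective by Lemma \ref{last}(2), because $S$ spans $\PP(F_e)$. Finally, $X(\sQ,U)=\bigcup_{s\in S}\Lambda_s$ is contained in $X$ and contains $X_{\rm sm}$. So it equals $X$.

For (b), note that $F$ moves in a pencil $\langle f_0,f_1\rangle$, since $H^1(\sO_S)=0$. The linear forms vanishing on $\varphi_Z^{-1}(F)$ form the space
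$$H^0(Z,H-\varphi^*F)=H^0(F,\sQ^*|_F),$$
which has dimension at least $r-A\cdot F$. Suppose that it contains independent sections $u_0,u_1$. The linear forms $l_{ij}=u_if_j$ then satisfy $l_{00}l_{11}=l_{01}l_{10}$ on $Z$. This is a nontrivial quadric, because $l_{00}$ is proportional to neither $l_{01}$ nor $l_{10}$. But $Z$ lies on no quadric. So $r-A\cdot F\le1$.
\end{proof}

\begin{cor}
A smooth $3$-linear threefold has a unique maximal extension which is not a cone. All its extensions which are not cones are linear sections of this one.
\end{cor}

\begin{proof}
If there is such an extension of dimension at least four, take $X(\sQ)$ and apply Theorem \ref{structure} and Proposition \ref{KW}. Otherwise the threefold is itself maximal.
\end{proof}

\section{Zero loci of sections}\label{zeros}

In this section $\sQ$ is an admissible bundle which satisfies (a) and (b) of Theorem \ref{structure}. By Serre duality, $\sQ(K)$ and $(\wedge^2\sQ)(K)$ are acyclic.

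We first record a consequence of Riemann--Roch. Let $\sQ'$ be a bundle of rank $r'$ and determinant $A'$ with $\chi(\sQ'^*)=\chi(\wedge^2\sQ'^*)=0$. The first equation gives ${\rm ch}_2(\sQ')=-r'-\frac12K\cdot A'$. Since ${\rm ch}_2(\wedge^2\sQ')=(r'-2){\rm ch}_2(\sQ')+\frac12A'^2$, we obtain
\begin{equation}\label{RR}
A'\cdot(K+A')=r'(r'-3),\qquad \chi(\sQ')=-K\cdot A' .
\end{equation}

\begin{lem}\label{divisor}
Let $L\ne0$ be the divisorial part of the zero scheme of a nonzero section of $\sQ$, and let $\sR=\sQ/\sO(L)$. Then $\sO(K+L)$ and $\sR(K)$ are acyclic, and
$$M\cdot L\le e-1 .$$
If equality holds, then $\sR(K+L)$ is acyclic as well.
\end{lem}

\begin{proof}
The sheaf $\sR$ is torsion free of rank $e+1$, and the wedge product embeds $\sR(L)$ in $\wedge^2\sQ$. Hence $H^0(\sR(K+L))=0$, and so $H^0(\sR(K))=0$. Consider
$$0\to\sO(K+L)\to\sQ(K)\to\sR(K)\to0 .$$
The middle term is acyclic, so $H^0(K+L)=H^1(K+L)=0$. Also $H^2(K+L)=H^0(-L)^*=0$. Thus both outer terms are acyclic. In particular $L\cdot(K+L)=-2$.

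The group $H^2(\sR(K+L))$ is a quotient of $H^2(\sR(K))=0$. Riemann--Roch and $\chi(\sR(K))=0$ now give
$$-h^1(\sR(K+L))=\tfrac{e+1}{2}\,L\cdot(K+L)+(A-L)\cdot L=M\cdot L-(e-1).\qedhere$$
\end{proof}

\begin{lem}\label{moving}
Suppose that a nonzero section of $\sQ$ vanishes on an irreducible curve $\Gamma$ with $\Gamma^2\ge0$. Then either $(S,\sQ)\cong(\PP^2,\sO(1)^r)$, or $\Gamma$ is a conic and the induced map $\sO(\Gamma)\to\sQ$ is the inclusion of a direct summand.
\end{lem}

\begin{proof}
Let $L\ge\Gamma$ be as in Lemma \ref{divisor}. Then $H^0(K+\Gamma)=0$. Since $H^1(K)=0$, the curve $\Gamma$ is smooth and rational. The surface $S\subset\PP^{g-1}$ is nondegenerate, so $M^2\ge g-2>\frac12(e-1)^2$. The Hodge index theorem gives
$$\Gamma^2\le\frac{(M\cdot\Gamma)^2}{M^2}\le\frac{(e-1)^2}{M^2}<2 .$$

Suppose that $\Gamma^2=1$. Then $|\Gamma|$ defines a birational morphism $\sigma\colon S\to\PP^2$, and $H^0(M)$ embeds in $H^0(\PP^2,\sO(M\cdot\Gamma))$. We have $M\cdot\Gamma\le e-1$ and $h^0(M)=g=h^0(\PP^2,\sO(e-1))$. So the embedding given by $|M|$ is $v_{e-1}\circ\sigma$. Hence $S=\PP^2$ and $A=\sO(r)$.

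The bundle $\sQ(-3)$ is acyclic. Restricting $\sQ(-2)$ to a line shows that $\chi(\sQ(-2))=0$ and $H^2(\sQ(-2))=0$. By Lemma \ref{divisor} no nonzero section of $\sQ$ vanishes on a curve of degree two, so $H^0(\sQ(-2))=0$. Thus $\sQ(-2)$ is acyclic too. It follows that $\sQ(-1)$ is $0$-regular, hence globally generated. Its determinant is trivial, so it is a trivial bundle.

Suppose that $\Gamma^2=0$. By (b) we have $M\cdot\Gamma=A\cdot\Gamma-2\ge e-1$. Since $M$ is ample, Lemma \ref{divisor} shows that $L=\Gamma$, and that both $\sR(K)$ and $\sR(K+\Gamma)$ are acyclic. For a general $F\in|\Gamma|$, the bundle $\sR|_F\otimes\omega_F$ is therefore acyclic, that is, $\sR|_F\cong\sO_F(1)^{e+1}$. Hence the sequence
$$0\to\sO_F\to\sQ|_F\to\sR|_F\to0$$
splits. Since $\sQ^*$ is acyclic, the restriction $H^0(\sQ^*(\Gamma))\to H^0(\sQ^*(\Gamma)|_F)$ is an isomorphism. So the splitting extends to a map $\sQ\to\sO(\Gamma)$. Its composite with $\sO(\Gamma)\to\sQ$ is a scalar which is nonzero on $F$.
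\end{proof}

The next proposition is the point where connectedness is used.

\begin{prop}\label{many}
Suppose that $h^0(\sQ)\ge2r-1$ and $(S,\sQ)\not\cong(\PP^2,\sO(1)^r)$. Then
$$-K\cdot A=h^0(\sQ)\le2r .$$
If $h^0(\sQ)=2r$, then $\sQ=\bigoplus_{i=1}^r\sO(C_i)$ for conics $C_i$ in pairwise distinct classes.
\end{prop}

\begin{proof}
Write $\sQ=\sO(C_1)\oplus\dots\oplus\sO(C_k)\oplus\sQ'$ with conics $C_i$ and with $k$ maximal. The classes of the $C_i$ are distinct, because $\sO(-2C_i)$ is not acyclic. We have $h^0(C_i)=-K\cdot C_i=2$. If $\sQ'=0$, we are done. So assume that $\sQ'$ has rank $r'\ge1$, and put $A'=\det\sQ'$. Then $h^0(\sQ')\ge2r'-1$.

By Lemma \ref{moving} and the maximality of $k$, no nonzero section of $\sQ'$ vanishes on an irreducible curve of nonnegative self-intersection. Choose $s\in S$ outside the countably many irreducible curves of negative self-intersection. Let $V\subset H^0(\sQ')$ be the space of sections vanishing at $s$. For every nonzero $x\in V$, the point $s$ is an isolated zero. By Proposition \ref{KW}(2), applied to $X(\sQ)$, the whole zero scheme of $x$ is the reduced point $s$.

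Let $\pi\colon\widetilde S\to S$ be the blow-up of $s$, with exceptional curve $E$. We have shown that
$$V\otimes\sO_{\widetilde S}(E)\to\pi^*\sQ'$$
is injective on every fibre. It is not an isomorphism, as restriction to $E$ shows. So $\dim V\le r'-1$. Hence $\dim V=r'-1$, $h^0(\sQ')=2r'-1$ and $h^0(\sQ)=2r-1$. Moreover $r'\ge2$, since otherwise $\sQ'=\sO_S$, which is not acyclic.

The cokernel of the displayed map is a line bundle $N=\pi^*A'-(r'-1)E$. It is generated by the $r'$-dimensional space $H^0(\sQ')/V=\sQ'_s$. On $E$ we have
$$0\to V\otimes\sO_E(-1)\to\sQ'_s\otimes\sO_E\to N|_E\to0,$$
so $\sQ'_s$ maps isomorphically onto $H^0(\sO_E(r'-1))$. We obtain a morphism $\psi\colon\widetilde S\to\PP^{r'-1}$ which embeds $E$ as a rational normal curve. By \eqref{RR},
$$N^2=A'^2-(r'-1)^2=-K\cdot A'-r'-1 .$$

We claim that $-K\cdot A'\ge2r'-1$. If the image of $\psi$ is a surface, then $N^2\ge r'-2$, which is the claim. Otherwise $N^2=0$ and the image is $\psi(E)$. Then $N=(r'-1)G$ for a class $G$ with $G^2=0$ and $G\cdot E=1$. So $G+E=\pi^*D$ with $D^2=1$, and $A'=(r'-1)D$. The equation $N^2=0$ becomes $(r'-1)(-K\cdot D)=r'+1$. Since $K\cdot D$ is odd, this forces $r'=2$ and $-K\cdot A'=3$. The claim holds in this case too.

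Adding the contributions of the $C_i$ gives $-K\cdot A\ge2r-1=h^0(\sQ)$. On the other hand $H^2(\sQ)=0$, because $\sQ$ is globally generated and $H^2(\sO_S)=0$. So $h^0(\sQ)\ge\chi(\sQ)=-K\cdot A$.
\end{proof}

\section{Maximal extensions}\label{classification}

It remains to find the surfaces which can occur in Proposition \ref{many}. We do this by a Noether--Fano type reduction.

\begin{lem}\label{numerical}
Let $S\not\cong\PP^2$ be a smooth rational surface, and let $u\ge3$. Let $A$ be a divisor such that $A$ and $M=K+A$ are ample. Assume that
$$A\cdot M=u(u-1)-2,\qquad -K\cdot A\ge2u+1,\qquad A\cdot F\ge u\ \text{ for all conics }F .$$
Then one of the following holds.
\begin{enumerate}
\item $u=4$, the surface $S$ is the quintic del Pezzo surface, and $A=-2K$.
\item $u\ge5$, $K^2=4$, and $-K\cdot A=2u+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be the minimum of $A\cdot\Gamma$ over all smooth rational curves $\Gamma$ with $\Gamma^2\ge0$. Fix a point $s$ which lies on no curve of negative self-intersection. If $h^0(K+D)=0$, then every component of a member of $|D|$ is smooth and rational. Taking a member through $s$, we see that
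\begin{equation}\label{pencil}
h^0(D)\ge2\ \text{ and }\ h^0(K+D)=0\quad\Longrightarrow\quad A\cdot D\ge f .
\end{equation}

Let $F$ attain the minimum. Then $h^0(F)=F^2+2$ and $h^0(K+F)=0$. If $F^2\ge2$, then some member of $|F|$ is singular at $s$, and this gives $A\cdot F\ge2f$. If $F^2=1$, then the morphism $S\to\PP^2$ given by $|F|$ contracts a curve $C$, and $F-C$ contradicts \eqref{pencil}. So $F$ is a conic, and $f\ge u$.

A reducible fibre of a ruling contains either two $(-1)$-curves, or one of multiplicity at least two. We can therefore successively contract $(-1)$-curves in fibres of $|F|$ on which the image of $A$ has degree at most $f/2$. This gives a morphism $\nu\colon S\to\FF_j$ to a Hirzebruch surface, with
$$A=\nu^*\bar A-\sum_{i=1}^ta_iE_i,\qquad 2\le a_i\le f/2,\qquad K^2=8-t .$$
Here the $E_i$ are the total transforms of the contracted curves. The lower bound holds because $a_i=M\cdot E_i+1$. Put
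$$x=-K\cdot A,\qquad y=-K_{\FF_j}\cdot\bar A=x+\sum a_i .$$
On $\FF_j$ we have $\bar A^2=fy-2f^2$. Hence
\begin{equation}\label{genus}
u(u-1)=A\cdot M+2=(f-1)(y-2f-2)-\sum a_i(a_i-1).
\end{equation}

Next we bound $y$ from below. Consider the classes $D_c=-\frac12\nu^*K_{\FF_j}+cF$, which are integral when $2c\equiv j\pmod 2$. They satisfy
$$D_c\cdot F=1,\qquad \chi(D_c)=2c+4,\qquad A\cdot D_c=\tfrac12y+cf .$$
Any divisor $D$ with $D\cdot F=1$ has $h^0(K+D)=h^2(D)=0$, because $F$ is nef.
\begin{itemize}
\item If $j$ is even, then \eqref{pencil} applies to $D_{-1}$. It gives $y\ge4f$.
\item If $j$ is odd, then $D_{-3/2}$ is effective and $A\cdot D_{-3/2}=M\cdot D_{-3/2}+1\ge2$. So $y\ge3f+4$. Also \eqref{pencil} applies to $D_{-1/2}-E_i$, and gives $y\ge3f+2a_i$.
\end{itemize}
In both cases $y>3f+2$, since $f\ge3$. If $t=0$, this contradicts \eqref{genus} and $f\ge u$. So $t\ge1$. Put $a=\max a_i$. In both cases $y\ge3f+2a$.

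Using $\sum a_i=y-x$, we rewrite \eqref{genus} as
\begin{multline}\label{identity}
(f-u)(f+u-a)+(f-a)(y-3f-2a)+(a-1)(x-2u-1)+\sum a_i(a-a_i)\\
=(a-1)(2a+1-u).
\end{multline}
Every term on the left is nonnegative, so $u\le2a+1$. Suppose that $v=2a-u\ge1$. Since $f\ge2a$, the first term is at least $v(a+u)$. This exceeds the right side $(a-1)(v+1)$ by $v(u+1)-(a-1)$, which is positive because $v(u+1)\ge u+v=2a$. Hence $u$ is $2a+1$ or $2a$.

Let $u=2a+1$. Then all terms in \eqref{identity} vanish. So $f=u$, $x=2u+1$, $y=3u+2a$, and all $a_i$ equal $a$. Then $ta=y-x=4a$. This is case (2).

Let $u=2a$. The right side of \eqref{identity} is $a-1$. Each of the first two terms is either zero or at least $a$. So $f=2a$ and $y=8a$. Each remaining nonzero term is at least $a-1$. This leaves two possibilities.

In the first, $x=2u+1$, and all $a_i$ equal $a$ except for one, which equals $a-1$. Then $a\ge3$ and $ta-1=y-x=4a-1$. This is again case (2).

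In the second, $x=2u+2$ and all $a_i$ equal $a$. Then $ta=4a-2$, so $a=2$ and $t=3$. Thus $u=4$, $K^2=5$, $K\cdot A=-10$ and $A^2=20$. It follows that $A\cdot(A+2K)=(A+2K)^2=0$. By the Hodge index theorem $A=-2K$, and so $-K=M$ is ample. This is case (1).
\end{proof}

The quintic del Pezzo surface has exactly five classes of conics $C_1,\dots,C_5$. We define
$$X_5=X\bigl(\sO(C_1)\oplus\dots\oplus\sO(C_5)\bigr)\subset\PP^9 .$$

\begin{thm}\label{main}
Let $X\subset\PP^{n+e}$ be a $3$-linear variety which is not a cone and is nonsingular in codimension three. If $n\ge e+2$, then exactly one of the following holds.
\begin{enumerate}
\item $X$ is determinantal. It is a linear section of $\Sec(\PP^2\times\PP^{e+1})\subset\PP^{3e+5}$.
\item $e=3$, and $X$ is the sixfold $X_5$ or a hyperplane section of it.
\item $e\ge4$, $n=e+2$, and $X=X(\sQ)$ for an admissible bundle $\sQ$ with $M$ very ample on a rational surface with $K^2=4$.
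\end{enumerate}
In particular $n\le2e+5$, and equality holds only for $\Sec(\PP^2\times\PP^{e+1})$.
\end{thm}

\begin{proof}
We have $n\ge4$, and a general threefold section of $X$ is smooth. By Theorem \ref{structure}, $X=X(\sQ,U)$ with
$$h^0(\sQ)\ge\dim U=n+e+1\ge2r-1 .$$

Suppose that $(S,\sQ)\cong(\PP^2,\sO(1)^r)$. Then $U$ is a space of $3\times r$ matrices, and $X$ is the set of those of rank at most two. This set has the expected codimension $e$, so the ideal of maximal minors is resolved by the Eagon--Northcott complex. That ideal is contained in the ideal of $X$ and has the same Hilbert function, so the two are equal. This is case (1), and $n\le3r-1-e=2e+5$.

Otherwise Proposition \ref{many} gives $2r-1\le-K\cdot A=h^0(\sQ)\le2r$. Since $A$ is ample, no positive multiple of $K$ is effective. So $S$ is rational by Castelnuovo's criterion. It is not $\PP^2$, for there \eqref{RR} would give $A=\sO(r)$ and $-K\cdot A=3r$. By \eqref{RR} and Theorem \ref{structure}, Lemma \ref{numerical} applies with $u=r-1=e+1$.

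In the first case of the lemma, $r=5$ and $h^0(\sQ)=10$. By Proposition \ref{many}, $\sQ$ is the sum of the five conic classes. As $\dim U\ge9$, this is case (2). In the second case of the lemma, $e\ge4$ and $h^0(\sQ)=2r-1$. So $U=H^0(\sQ)$ and $n=e+2$, which is case (3).

The three cases are distinguished by the image of the adjunction map, by Proposition \ref{KW}(3).
\end{proof}

\section{Special varieties}\label{special}

We show that all three cases of Theorem \ref{main} occur.

\begin{ex}
The singular locus of $\Sec(\PP^2\times\PP^{e+1})$ is $\PP^2\times\PP^{e+1}$. It has codimension $e+2\ge4$.
\end{ex}

\begin{ex}
On the quintic del Pezzo surface we have $C_i\cdot C_j=1$ for $i\ne j$, and $\sum C_i=-2K$. So $\sO(-C_i)$ and $\sO(-C_i-C_j)$ are acyclic, the bundle $\bigoplus\sO(C_i)$ is admissible, and $M=-K$. By Proposition \ref{KW}, $X_5$ is a $3$-linear sixfold which is neither a cone nor determinantal.

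Suppose that a nonzero section $(x_1,\dots,x_5)$ vanishes on an irreducible curve $\Gamma$. Then $x_i=0$ whenever $C_i\cdot\Gamma\ne0$. The curve $\Gamma$ is either a conic or one of the ten lines, and a line is orthogonal to exactly three of the $C_i$. So these sections form five lines and ten planes in $\PP^9$. By Proposition \ref{KW}(2), $X_5$ is nonsingular in codimension three.

A general surface section of $X_5$ is the del Pezzo surface blown up in $A^2-\deg X_5=10$ points. It has the type $\PP^2(6;2^4,1^{10})$, for which a maximal extension in $\PP^9$ is listed in \cite[Table 1]{ST}.
\end{ex}

\begin{thm}\label{existence}
Let $S$ be a smooth quartic del Pezzo surface, and let $e\ge4$. There is an admissible bundle $\sQ$ of rank $e+2$ on $S$, with $M$ very ample, such that $X(\sQ)$ has dimension $e+2$ and is nonsingular in codimension three. This variety is neither a cone nor determinantal.
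\end{thm}

\begin{proof}
Fix a smooth curve $J\in|-K|$. For $B\in\Pic^2(J)$ define a bundle $\sF_B$ of rank two by
\begin{equation}\label{spinor}
0\to\sF_B^*\to H^0(B)\otimes\sO_S\to B\to0 .
\end{equation}
Then $\sF_B^*$ is acyclic and $\wedge^2\sF_B^*=\sO(K)$. The dual sequence is
$$0\to\sO_S^2\to\sF_B\to B'\to0,$$
where $B'=\sO_J(J)\otimes B^{-1}$ has degree two. So $\sF_B$ is globally generated, with $h^0=4$ and $h^1=0$. The restriction $\sF_B|_J$ is an extension of $B'$ by $B$.

\emph{Step 1.} For each $r\ge1$ we construct a bundle $\sQ_r$ of rank $r$ with the following properties:
\begin{itemize}
\item[(i)] $\sQ_r^*$ and $\wedge^2\sQ_r^*$ are acyclic;
\item[(ii)] $h^0(\sQ_r)=2r-1$ and $h^1(\sQ_r)=0$;
\item[(iii)] $h^0(J,\sQ_r^*\otimes B)=1$ and $h^1(J,\sQ_r^*\otimes B)=0$ for general $B$.
\end{itemize}
Let $E\subset S$ be a line. Let $\sigma\colon S\to\PP^2$ be a blow-down, and put $\ell=\sigma^*\sO(1)$. We start with
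$$\sQ_1=\sO(E),\qquad\sQ_2=\sigma^*T_{\PP^2}(-1).$$
Properties (i) and (ii) are clear. In (iii) both bundles on $J$ have degree one. This settles $r=1$. For $r=2$, the base point free pencil trick gives $H^0(\sQ_2^*\otimes B)=H^0(J,\ell\otimes B^{-1})$, which has dimension one.

Suppose that $\sQ_r$ is given. Take $B$ general and put $\sF=\sF_B$. By \eqref{spinor}, (i) and (iii), the only cohomology of $\sF^*\otimes\sQ_r^*$ is $H^1\cong\CC$. Since $\wedge^2\sF^*=\sO(K)$, Serre duality is a perfect pairing
\begin{equation}\label{Serre}
H^1(\sF^*\otimes\sQ_r^*)\times H^1(\sF^*\otimes\sQ_r)\to H^2(\wedge^2\sF^*)\cong\CC .
\end{equation}
A nonzero class $\epsilon\in H^1(\sF^*\otimes\sQ_r)$ defines an extension
$$0\to\sQ_r\to\sQ_{r+2}\to\sF\to0 .$$

The bundle $\wedge^2\sQ_{r+2}^*$ has a filtration with successive quotients $\wedge^2\sF^*$, $\sF^*\otimes\sQ_r^*$ and $\wedge^2\sQ_r^*$. The only nonzero cohomology groups of these quotients are $H^2(\wedge^2\sF^*)$ and $H^1(\sF^*\otimes\sQ_r^*)$. Up to sign, the connecting map between them is the pairing \eqref{Serre} with $\epsilon$, so it is an isomorphism. Hence $\wedge^2\sQ_{r+2}^*$ is acyclic. The rest of (i), and (ii), follow from the extension. For (iii), let $B_1\in\Pic^2(J)$ be general. Then $\sF^*\otimes B_1$ is an extension of two nontrivial line bundles of degree zero on $J$, so it is acyclic.

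\emph{Step 2.} We show that $\sQ_r$ is globally generated for $r\ge2$. By (ii) it suffices to treat $r=2$ and $r=3$. The first case is clear, and $\sQ_3$ is generated outside $E$.

Since $\sF^*$ is acyclic, the restriction $H^1(\sF^*(E))\to H^1(\sF^*(E)|_E)$ is an isomorphism. So $\sQ_3|_E$ is a nonsplit extension of $\sF|_E=\sO\oplus\sO(1)$ by $\sO(-1)$, and hence is trivial. The map $H^0(\sF)\to H^0(\sF|_E)=\CC^3$ is surjective, because two sections cannot generate $\sO\oplus\sO(1)$. Therefore $H^0(\sQ_3)$ maps onto $H^0(\sQ_3|_E)\cong H^0(\sF|_E)$, and $\sQ_3$ is generated along $E$.

\emph{Step 3.} Let $r=e+2\ge6$ and $\sQ=\sQ_r$. This bundle is admissible. We have
$$M=\ell-\tfrac{r-4}{2}K\ \ (r\text{ even}),\qquad M=E-\tfrac{r-3}{2}K\ \ (r\text{ odd}).$$
The class $-K$ is very ample, and $\ell$ and $E-K$ are globally generated. So $M$ is very ample. By Proposition \ref{KW}, $X(\sQ)\subset\PP^{2r-2}$ is $3$-linear of dimension $r=e+2$, and is neither a cone nor determinantal.

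\emph{Step 4.} By Proposition \ref{KW}(2), a singular point of $X(\sQ)$ is a section which vanishes on an irreducible curve $\Gamma$. We bound $h^0(\sQ(-\Gamma))$ by looking at the $\lceil r/2\rceil$ successive quotients from which $\sQ$ is built.

A nonzero section of $\sF_B$ does not vanish identically on $J$, since $\sF_B(-J)=\sF_B^*$ has no sections. If it vanishes on $\Gamma$, then $\sO_J(\Gamma)$ maps nontrivially to $B$ or to $B'$. So $\Gamma\cdot J\le2$. Equality is impossible for general $B$, because only finitely many classes of curves on $S$ have degree two. So $\Gamma$ is a line, and then $h^0(\sF_B(-\Gamma))=4-3=1$, as in Step 2. Similarly, a nonzero section of $\sQ_1$ or $\sQ_2$ can vanish on an irreducible curve only if the curve is a line, and the line determines the section up to a scalar.

Hence the singular locus lies in a union of sixteen linear spaces of dimension at most $\lceil r/2\rceil-1$. Its codimension in $X(\sQ)$ is at least $\lfloor r/2\rfloor+1\ge4$.
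\end{proof}

\begin{rem}
The hypothesis on the singular locus in Theorem \ref{main} cannot be weakened to nonsingularity in codimension two. The sixfold $\Sec(v_2(\PP^3))\subset\PP^9$ is $3$-linear and is singular along a threefold. Its adjunction map has a quadric fourfold as image \cite[Section 4]{ST}, so it is not on our list.
\end{rem}

For $4\le n\le e+1$, Theorem \ref{structure} reduces the problem to admissible bundles, which we have not classified in that range. We also do not know whether $\Sec(v_2(\PP^3))$ is the only further non-determinantal example with $n\ge e+3$, other than cones, when arbitrary singularities are allowed.

\end{document}
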